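\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,hyperref}
\usepackage[margin=31mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\ensuremath{\mathcal{M}}}
\newcommand{\J}{\ensuremath{\mathcal{J}}}
\newcommand{\step}[1]{\smallskip\textbf{\boldmath #1}}
\renewcommand{\baselinestretch}{1.08}

\begin{document}

\title{The Largest 5-Choosable Class Closed under Minors and Clique-Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v{S}krekovski (1998), He et al.\ (2008), and Wood and Linusson (2010)
gave proofs that $K_5$-minor-free graphs are $5$-choosable. We show
that it suffices to exclude two larger minors: $K_6$, and the
seven-vertex graph $J$ obtained from $K_{1,2,2,2}$ by deleting an edge
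at its dominant vertex. This is best possible, in that a class closed
under minors and clique-sums consists of $5$-choosable graphs if and
only if it contains neither $K_6$ nor $J$. It follows that all
$H$-minor-free graphs are $5$-choosable if and only if $H$ is a proper
subgraph of $K_6$. The upper bound also holds for the Alon--Tarsi
number.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In 1994, Thomassen \cite{Thomassen} proved that every planar
graph\footnote{Graphs are finite and simple. A vertex set is
\emph{connected} if it is non-empty and induces a connected subgraph.
Two disjoint vertex sets are \emph{adjacent} if some edge joins them.
We write $N(Y)$ for the set of vertices outside $Y$ with a neighbour in
$Y$. Paths, cycles and components are often identified with their
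vertex sets.} is $5$-choosable. Here a graph is \emph{$k$-choosable}
if, whenever each vertex is given a list of at least $k$ colours, there
is a proper colouring in which each vertex gets a colour from its list.
Voigt \cite{Voigt} showed that lists of size four are not enough.
Thomassen's theorem has the following well-known extension.

\begin{theorem}[\cite{Skrekovski,HMS,WL}]
\label{thm:K5}
Graphs with no $K_5$-minor are $5$-choosable.
\end{theorem}

\v{S}krekovski \cite{Skrekovski} and He, Miao and Shen \cite{HMS}
derived this from Wagner's structure theorem. Wood and Linusson
\cite{WL} found a direct proof, with a view to the List Hadwiger
Conjecture, which asserts that $K_t$-minor-free graphs are
$t$-choosable. Bar\'at, Joret and Wood \cite{BJW} then disproved that
conjecture for $t\geq8$. An upper bound linear in $t$ was obtained
recently \cite{OpenAI,GuXu}, and Fischer and Steiner \cite{FS} have
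studied the choosability of $H$-minor-free graphs for general $H$.

For five colours, Theorem~\ref{thm:K5} has been carried over to
stronger kinds of colouring. Abe, Kim and Ozeki \cite{AKO}, building on
Zhu's result for planar graphs \cite{Zhu}, proved that $K_5$-minor-free
graphs have Alon--Tarsi number at most $5$. Xu and Zhou \cite{XuZhou}
did the same for $K_{3,3}$-minor-free graphs. See \cite{LiWang} for
correspondence colouring.

This paper asks how far the class of graphs in Theorem~\ref{thm:K5} can
be enlarged. Let $G*H$ be the \emph{join} of $G$ and $H$, formed from
their disjoint union by adding all edges between them, and let
\[
J:=C_4*(K_2\cup K_1).
\]
Equivalently, $J$ is $K_{1,2,2,2}$ minus an edge incident to the vertex
of degree $6$. Our main result is the following.

\begin{theorem}
\label{thm:Main}
Every graph with no $K_6$-minor and no $J$-minor is $5$-choosable, and
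has Alon--Tarsi number at most $5$.
\end{theorem}

Let \J\ be the class of graphs with neither of these minors. It
contains all $K_5$-minor-free graphs, all $K_{3,3}$-minor-free graphs,
and all graphs of treewidth at most $4$.

If $G=G_1\cup G_2$ and $G_1\cap G_2$ is a complete graph with vertex
set $S$, then $G$ is a \emph{clique-sum} of $G_1$ and $G_2$ on $S$. The
$K_5$-minor-free graphs are closed under minors and clique-sums. Among
classes with these two closure properties, Theorem~\ref{thm:Main}
cannot be improved.

\begin{theorem}
\label{thm:Classes}
The class \J\ is closed under minors and clique-sums. If \M\ is any
class closed under minors and clique-sums, then every graph in \M\ is
$5$-choosable if and only if $\M\subseteq\J$.
\end{theorem}

We also determine exactly which graphs can replace $K_5$ in
Theorem~\ref{thm:K5}.

\begin{corollary}
\label{cor:H}
Let $H$ be a graph. Every $H$-minor-free graph is $5$-choosable if and
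only if $H$ is isomorphic to a proper subgraph of $K_6$.
\end{corollary}

The extreme case is $H=K_6^-$, the graph $K_6$ minus an edge. (See
Kawarabayashi and Simon \cite{KS} for recent work on $K_6^-$-minors in
$5$-connected graphs.) We do not settle the question, raised in
\cite{BJW}, of whether all $K_6$-minor-free graphs are $6$-choosable.

Our starting point is a theorem of Mader \cite{Mader}, which we quote
in the form given by Fijav\v{z} and Wood \cite[Section~2]{FW}. Let $I$
be the icosahedron, and let $W:=C_5*\overline{K_3}$.

\begin{theorem}[\cite{Mader}]
\label{thm:Mader}
Every graph with minimum degree at least $5$ has one of $K_6$, $J$, $I$
and $W$ as a minor.
\end{theorem}

Thus a graph that excludes all four minors can be coloured greedily
from lists of size $5$. We show that $I$ and $W$ need not be excluded.
A $4$-connected graph in \J\ with an $I$-minor turns out to be planar,
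and one with a $W$-minor is a ring of small separations around three
special vertices. In both cases, part of the graph can be coloured last
by Thomassen's method. Unlike the argument of Wood and Linusson, ours
does use planar embeddings.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:Main}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A set of arcs in a digraph is \emph{Eulerian} if at each vertex equally
many of its arcs enter and leave. Call an orientation \emph{good} if the
numbers of Eulerian sets of even and of odd size differ. The
\emph{Alon--Tarsi number} of $G$ is the least $k$ such that $G$ has a
good orientation with all outdegrees less than $k$. A graph with
Alon--Tarsi number at most $k$ is $k$-choosable \cite{AT}. We use Zhu's
version of Thomassen's inductive statement.

\begin{theorem}[\cite{Zhu}]
\label{thm:Zhu}
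Let $xy$ be an edge on the outer face of a plane graph $P$. Then $P-xy$
has a good orientation in which $x$ and $y$ have outdegree $0$, the
other vertices on the outer face have outdegree at most $2$, and all
remaining vertices have outdegree at most $4$.
\end{theorem}

The next definition describes the parts of a graph to which this
theorem applies.

\begin{definition}
A non-empty set $Y\subseteq V(G)$ is \emph{reducible} in $G$ if there
is a plane graph $P$, with an edge $xy$ on its outer face, such that
$P-\{x,y\}=G[Y]$ and each $v\in Y$ satisfies
\[
|N_G(v)\setminus Y|\leq |N_P(v)\cap\{x,y\}|+
\begin{cases}
2&\text{if $v$ is on the outer face of $P$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{definition}

Here $x$ and $y$ need not be vertices of $G$. So reducibility depends
only on $G[Y]$ and on the degrees in $G$ of the vertices in $Y$. Taking
$P$ to be a triangle shows that a single vertex of degree at most $4$
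forms a reducible set.

\begin{lemma}
\label{lem:Reduce}
If $Y$ is reducible in $G$, and $G-Y$ has Alon--Tarsi number at most
$5$, then so does $G$.
\end{lemma}

\begin{proof}
Orient $P-xy$ as in Theorem~\ref{thm:Zhu}. No Eulerian set uses an arc
into $x$ or $y$, so the restriction to $G[Y]$ is good. In this
restriction each $v\in Y$ has outdegree at most
$4-|N_G(v)\setminus Y|$. Take a good orientation of $G-Y$ with
outdegrees at most $4$, and direct the remaining edges out of $Y$. All
outdegrees are now at most $4$. An Eulerian set uses no arc leaving
$Y$, so the number of even Eulerian sets minus the number of odd ones
is the product of the corresponding differences for $G[Y]$ and $G-Y$.
This product is non-zero.
\end{proof}

We next record how minors behave in clique-sums.

\begin{lemma}
\label{lem:Sum}
Let $G$ be a clique-sum of $G_1$ and $G_2$ on $S$.
\begin{enumerate}
\item[(a)] If a minor $H$ of $G$ is complete or $(|S|+1)$-connected,
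then $H$ is a minor of $G_1$ or $G_2$.
\item[(b)] If $G_1,G_2\in\J$ then $G\in\J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given an $H$-minor in $G$, let $V_i$ be the set of vertices of $H$
whose branch sets meet $G_i$, and let $T:=V_1\cap V_2$. The branch sets
of vertices in $T$ meet $S$, so $|T|\leq|S|$. No edge of $H$ joins
$V_1\setminus T$ and $V_2\setminus T$. Since $S$ is a clique,
intersecting the branch sets with $V(G_i)$ shows that $G_i$ has as a
minor the graph $H_i$ obtained from $H[V_i]$ by making $T$ a clique.
Under the hypothesis of (a), some $V_i$ equals $V(H)$, which proves
(a).

For (b), it remains to consider $H=J$ with both sets $V_i\setminus T$
non-empty. The graph $J$ is $4$-connected, one vertex $z$ has degree
$4$, and the other six have degree $5$. If $|T|=5$, then some
$V_i\setminus T$ is a single vertex of degree $5$, and $H_i\cong K_6$.
If $|T|=4$, then one of the sets $V_i\setminus T$ is $\{z\}$. The other
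consists of two adjacent vertices that dominate $T$, which again gives
$K_6$.
\end{proof}

We find $J$-minors as follows. A \emph{rim} is a sequence of four
disjoint connected sets, each adjacent to the next in cyclic order. A
\emph{hub} for the rim is a connected set that is disjoint from, and
adjacent to, each of the four sets.

\begin{lemma}
\label{lem:Rim}
Suppose that a rim in $G$ has three pairwise disjoint hubs, two of
which are joined by a path avoiding the rim. Then $G$ has a $J$-minor.
\end{lemma}

\begin{proof}
Take a shortest path that avoids the rim and joins two different hubs
among the three, and add its interior to one of those two. The rim and
hubs are now the branch sets of a $J$-minor.
\end{proof}

To \emph{split} a vertex $v$ is to replace it by adjacent vertices
$v_1$ and $v_2$, and to join each former neighbour of $v$ to exactly
one of them, so that each receives at least two. In a plane graph, the
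split is \emph{planar} if the neighbours given to $v_1$ are consecutive
around $v$. We need the following case of a theorem of Hegde and Thomas
\cite[Theorem~1.2]{HT}. The three operations are their enlargements 1,
3 and 5. Their other four enlargements require a face of length at
least four.

\begin{theorem}[\cite{HT}]
\label{thm:HT}
Let $H$ be a $4$-connected plane triangulation, and let $G$ be a
$4$-connected non-planar graph with an $H$-minor. Then $G$ has a minor
obtained from $H$ in one of the following ways.
\begin{enumerate}
\item[(a)] Add an edge between two non-adjacent vertices.
\item[(b)] Make a non-planar split of a vertex.
\item[(c)] Take an edge $uv$, lying in faces $uvc$ and $uvd$. Make
planar splits of $u$ and $v$ such that $u_1v_1$, $u_2c$ and $v_2d$ are
edges. Then add the edge $u_2v_2$.
\end{enumerate}
\end{theorem}

\begin{lemma}
\label{lem:I}
Every $4$-connected graph with an $I$-minor and no $J$-minor is planar.
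\end{lemma}

\begin{proof}
We show that each operation in Theorem~\ref{thm:HT}, applied to $I$,
creates a $J$-minor. For a vertex $t$ of $I$, let $(t_1,\dots,t_5)$ be
the cycle on its neighbours, and let $t'$ be the antipodal vertex. The
neighbours of $t'$ form a cycle $(s_1,\dots,s_5)$, where $s_i$ is
adjacent to $t_i$ and $t_{i+1}$ (indices modulo $5$).

First note that adding two crossing chords of $(t_1,\dots,t_5)$ to
$I-t$ creates a $J$-minor. By symmetry the chords are $t_1t_3$ and
$t_2t_4$. Then the rim $\{s_1\},\{s_2\},\{s_3\},\{s_4,s_5\}$ has hubs
$\{t_1,t_3\}$, $\{t_2,t_4,t_5\}$ and $\{t'\}$, and the first two are
adjacent. This deals with (b), since the two new vertices can be
contracted to give crossing chords.

In (a), the new edge is $t_1t_3$ or $tt'$, up to symmetry. In the first
case, contracting $tt_2$ gives crossing chords. In the second, the rim
$\{t_1\},\{t_2\},\{s_2,s_3,s_4\},\{s_5\}$ has hubs $\{t,t'\}$,
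$\{s_1\}$ and $\{t_3,t_4,t_5\}$, and the first two are adjacent.

In (c), let the neighbours of $u$ be $v,c,p,p',d$, and let those of $v$
be $u,d,q,q',c$, both in cyclic order. Since the splits are planar,
$u_1d$, $u_2p$, $v_1c$ and $v_2q$ are edges. Suppose that $u_2p'$ is an
edge. Contract $u_1d$, $v_1c$ and $v_2q$, and regard $u_2$ as $u$. The
result contains $I-v$ with the crossing chords $cd$ and $uq$. The case
in which $v_2q'$ is an edge is symmetric. Otherwise $u_1p'$ and $v_1q'$
are edges. Then the rim $\{c\},\{p,p'\},\{d\},\{q,q'\}$ has the
adjacent hubs $\{u_1,v_1\}$ and $\{u_2,v_2\}$, and the four remaining
vertices form a third hub.
\end{proof}

The main work is to describe the graphs with a $W$-minor. A complete
minor is \emph{rooted} at a set $T$ if it has $|T|$ branch sets, each
containing one vertex of $T$.

\begin{lemma}
\label{lem:W}
Let $G$ be a $4$-connected graph with a $W$-minor and no $J$-minor.
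Then there are distinct vertices $a_1,a_2,a_3,x_1,\dots,x_n$ with
$n\geq5$, and a partition of the other vertices into possibly empty
sets $Y_1,\dots,Y_n$, such that the following hold, where
$x_{n+1}:=x_1$.
\begin{enumerate}
\item[(a)] Each edge with no end in $Y_1\cup\dots\cup Y_n$ has the form
$a_ix_j$ or $x_jx_{j+1}$.
\item[(b)] If $Y_j\neq\emptyset$, then $N(Y_j)$ consists of $x_j$,
$x_{j+1}$ and two of $a_1,a_2,a_3$, and $G-Y_j$ has a $K_4$-minor
rooted at $N(Y_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{frame} consists of a cycle $Z$, a partition of $Z$ into five
paths $R_1,\dots,R_5$ in cyclic order, and three disjoint connected
sets $A_1,A_2,A_3$ in $G-Z$, such that each $A_i$ is adjacent to each
$R_k$. Call the paths $R_k$ \emph{sectors}.

To see that a frame exists, take a $W$-minor with branch sets
$Q_1,\dots,Q_5$ for $C_5$ and $B_1,B_2,B_3$ for $\overline{K_3}$. Let
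$Z$ be a cycle in $G[Q_1\cup\dots\cup Q_5]$ that visits these sets in
order and meets each $Q_k$ in a path $R_k$. Each component of
$G[Q_k]-R_k$ is adjacent to $R_k$. It is adjacent to at most one $B_i$,
by Lemma~\ref{lem:Rim} with the rim
$R_k\cup Q_{k+1},Q_{k+2},Q_{k+3},Q_{k+4}$ (indices modulo $5$). Adding
to each $B_i$ all such components adjacent to it gives a frame.

Fix a frame with $|A_1|+|A_2|+|A_3|$ maximum. By Lemma~\ref{lem:Rim},
the sets $A_i$ lie in distinct components of $G-Z$. By maximality, each
$A_i$ is a component of $G-Z$. Write $T^\circ$ for the interior of a
path $T$.

\step{Step 1. Rerouting the cycle:}
Let $T$ be a subpath of $R_1\cup R_2$ with ends $x$ and $y$. Let $Q$ be
a possibly empty set of vertices outside $Z$ such that $Q\cup\{x,y\}$
is connected. Let $B_1,B_2,B_3$ be disjoint connected sets that avoid
$Z\cup Q$. Suppose that each $B_i$ is adjacent to each of
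$R_3,R_4,R_5$, and is adjacent either to $Q$ or to both $R_1$ and
$R_2$. We claim that $T^\circ$ is adjacent to at most one $B_i$.

If not, let $F$ be a minimal subpath of $T^\circ$ adjacent to at least
two of the sets $B_i$. By minimality, each $B_i$ has at most one
neighbour in $F$. So the set $R:=(R_1\cup R_2\cup Q)\setminus F$ is
adjacent to each $B_i$. It is also connected, and adjacent to $R_3$ and
$R_5$. Thus $R,R_3,R_4,R_5$ is a rim with hubs $B_1,B_2,B_3$, two of
which are joined through $F$. This contradicts Lemma~\ref{lem:Rim}.

\step{Step 2. The frame spans $G$:}
Call a vertex of $Z$ \emph{marked} if it is adjacent to some $A_i$. We
show that every vertex of $Z$ is marked, that $Z$ is induced, and that
$V(G)=Z\cup A_1\cup A_2\cup A_3$. The marked vertices divide $Z$ into
at least five \emph{segments}, each a path with marked ends and
unmarked interior.

Let $x,y\in Z$ be joined by a chord of $Z$, or by a path whose interior
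is non-empty and avoids $Z\cup A_1\cup A_2\cup A_3$. Let $Q$ be the
interior of this chord or path. If $x\in R_1$ and $y\in R_3$, then the
rim $R_1\cup Q,R_3,R_4,R_5$ has hubs $A_1,A_2,A_3$ joined through
$R_2$, contrary to Lemma~\ref{lem:Rim}. So by symmetry we may assume
that $x$ and $y$ are the ends of a subpath $T$ of $R_1\cup R_2$. By
Step~1, $T^\circ$ is adjacent to at most one $A_i$.

Suppose that $T^\circ$ is adjacent to $A_1$, say. Reroute $Z$ through
$Q$ instead of $T^\circ$, put $Q$ in the sector containing $x$, and add
$T^\circ$ to $A_1$. No sector loses a neighbour of $A_2$ or $A_3$. A
sector that loses a vertex contains $x$ or $y$, and so is adjacent to
$A_1\cup T^\circ$. This gives a frame that contradicts maximality.
Hence $T^\circ$ has no marked vertex, and $x$ and $y$ lie in a common
segment.

In particular, if $C$ is a component of $G-Z$ other than $A_1,A_2,A_3$,
then any two neighbours of $C$ lie in a common segment. As there are at
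least five segments, $N(C)$ lies in one segment. Now fix a segment, and
let $X$ be the union of its interior and all such components $C$ with
$N(C)$ in that segment. Only the two ends of the segment can belong to
$N(X)$, so $X=\emptyset$ by $4$-connectivity. All three assertions
follow.

\step{Step 3. Dividing a set $A_i$ in two:}
Call a subset of $A_i$ \emph{light} if its neighbours on $Z$ lie in the
union of two consecutive sectors. We show that if $A_i$ is partitioned
into connected sets $U$ and $U'$, then one of them is light.

Suppose not. Then each is adjacent to two non-consecutive sectors. We
can choose the notation so that
\begin{equation}
\label{eq:split}
\text{$U$ is adjacent to $R_1$ and $R_3$, and $U'$ is adjacent to
$R_4$, $R_5$ and a third sector.}
\end{equation}
Indeed, we may assume that $U'$ misses (is not adjacent to) at most two
sectors. Every sector missed by $U'$ is adjacent to $U$. If $U'$ misses
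two non-consecutive sectors, call them $R_1$ and $R_3$. If $U'$ misses
two consecutive sectors, call them $R_4$ and $R_5$, and interchange $U$
and $U'$. If $U'$ misses at most one sector, number the sectors so that
$U$ is adjacent to $R_1$ and $R_3$. Then \eqref{eq:split} holds unless
$U'$ misses $R_4$ or $R_5$, say $R_4$. In that case, renumber so that
$R_4$ and $R_1$ become $R_1$ and $R_3$.

By reflection, we may further assume that $U'$ is adjacent to $R_1$ or
$R_2$. Then $U'$ or $U'\cup R_2$, respectively, is a hub for the rim
$R_1,U\cup R_3,R_4,R_5$. The two sets $A_h$ with $h\neq i$ are also
hubs, and they are joined through $R_2$. This contradicts
Lemma~\ref{lem:Rim}.

\step{Step 4. Choosing $a_1,a_2,a_3$:}
We show that each $A_i$ has a vertex $a_i$ such that every component of
$G[A_i]-a_i$ is light. Let $U$ be a largest light subset of $A_i$ such
that $U$ is empty or connected, and $A_i\setminus U$ is connected.
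Choose $a_i\in A_i\setminus U$, adjacent to $U$ if $U\neq\emptyset$.
Let $D$ be a component of $G[A_i\setminus U]-a_i$. Then
$A_i\setminus D$ is connected and larger than $U$, so it is not light.
By Step~3, $D$ is light. If no such $D$ is adjacent to $U$, then $a_i$
is as required.

Suppose that $D$ is adjacent to $U$. Both $U\cup D$ and
$U':=A_i\setminus(U\cup D)$ are connected. By the choice of $U$, the
first is not light, so the second is. Thus $U,D,U'$ are pairwise
adjacent connected light sets, and each sector is adjacent to one of
them. We can therefore rename them $U_1,U_2,U_3$, and renumber the
sectors, so that $U_1$ is adjacent to $R_1$ and $R_2$, $U_2$ is
adjacent to $R_3$ and $R_4$, and $U_3$ is adjacent to $R_5$. Now $U_1$
is a hub for the rim $R_1,R_2,R_3\cup U_2,U_3\cup R_5$. The two sets
$A_h$ with $h\neq i$ are hubs joined through $R_4$, contrary to
Lemma~\ref{lem:Rim}.

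\step{Step 5. Flaps and their spans:}
Call a component $D$ of $G[A_i]-a_i$ a \emph{flap} of \emph{type} $i$.
Since $N(D)\subseteq Z\cup\{a_i\}$ and $G$ is $4$-connected, $D$ has at
least three neighbours on $Z$. They lie in the union of two consecutive
sectors. The \emph{span} $T_D$ is the minimal subpath of this union
that contains them. So $D$ is adjacent to both ends of $T_D$ and to
$T_D^\circ$.

The set $A_i\setminus D$ is connected, and is adjacent to $D$ and to
the other three sectors. Hence Step~1, with $Q=D$, gives the following.
\begin{equation}
\label{eq:span}
\text{$T_D^\circ$ is adjacent to at most one of
$A_1\setminus D$, $A_2\setminus D$ and $A_3\setminus D$.}
\end{equation}
Say that $D$ \emph{covers} the vertices of $T_D^\circ$. We claim that
no subpath of $Z$ consisting of covered vertices is adjacent to all of
$A_1,A_2,A_3$.

Suppose that $F$ is a minimal such subpath. By \eqref{eq:span}, its
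ends $p$ and $q$ are distinct. By minimality, we may assume that $p$ is
the only vertex of $F$ adjacent to $A_1$, and that $q$ is the only
vertex of $F$ adjacent to $A_3$. By symmetry, we may also assume that
$F-q$ is adjacent to $A_2$. Direct $Z$ so that $F$ runs from $p$ to
$q$. The ends of the span of a flap of type $i$ are adjacent to $A_i$.
Therefore, for $v\in F$:
\begin{itemize}
\item a flap of type 1 that covers $v$ covers all of $F$ from $v$ to
$q$;
\item a flap of type 3 that covers $v$ covers all of $F-q$.
\end{itemize}

Let $D$ be a flap covering $p$. If $D$ has type 1, then $T_D^\circ$ is
adjacent to $A_2$ and $A_3$. If $D$ has type 3, then $T_D^\circ$ is
adjacent to $A_1$ and $A_2$. Both contradict \eqref{eq:span}, so $D$
has type 2. By \eqref{eq:span} again, $D$ does not cover $q$. Thus the
last vertex $e$ of $T_D$ lies in $F-p$. Note that $e$ is adjacent to
$D\subseteq A_2$.

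Let $D'$ be a flap covering $e$, so that $D'\neq D$. If $D'$ has type
1, then it covers $e$ and $q$. If $D'$ has type 3, then it covers $e$
and $p$. Both contradict \eqref{eq:span}, so $D'$ has type 2. Since $e$
is adjacent to $A_2\setminus D'$, the flap $D'$ does not cover $p$.
Hence the first vertex $f$ of $T_{D'}$ lies in $F$ strictly before $e$
(possibly $f=p$). Now $D$ covers both $p$ and $f$, where $p$ is
adjacent to $A_1$ and $f$ is adjacent to $D'\subseteq A_2\setminus D$.
This contradicts \eqref{eq:span}, and proves the claim.

\step{Step 6. The partition:}
Let $x_1,\dots,x_n$ be the uncovered vertices of $Z$, listed in the
same cyclic direction as the sectors. By Step~5, each sector contains
one of them, so $n\geq5$. Let $Z_j$ be the subpath of $Z$ from $x_j$ to
$x_{j+1}$. Each span lies in exactly one $Z_j$. Let $Y_j$ be the union
of $Z_j^\circ$ and the flaps whose spans lie in $Z_j$. By Step~2, these
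sets partition the vertices other than the $a_i$ and $x_j$, and (a)
holds.

Suppose that $Y_j\neq\emptyset$. Then
$N(Y_j)\subseteq\{x_j,x_{j+1},a_1,a_2,a_3\}$. If $a_i\in N(Y_j)$ then
$Z_j^\circ$ is adjacent to $A_i$, because each flap is adjacent to the
interior of its span. By Step~5, this happens for at most two values of
$i$. Since $G$ is $4$-connected, we may assume that
$N(Y_j)=\{x_j,x_{j+1},a_1,a_2\}$. In particular,
$A_3\cap Y_j=\emptyset$.

No sector lies in $Z_j^\circ$, so we may assume that
$Z_j\subseteq R_1\cup R_2$. For $i\in\{1,2\}$, the set
$A_i\setminus Y_j$ is connected, contains $a_i$, and is adjacent to
each of $R_3,R_4,R_5$. Let $X$ be the subpath of $Z$ from the first
vertex of $R_5$ to $x_j$, and let $X'$ be the subpath from $x_{j+1}$ to
the last vertex of $R_3$. Then
\[
A_1\setminus Y_j,\qquad (A_2\setminus Y_j)\cup R_4,\qquad
X\cup A_3,\qquad X'
\]
are the branch sets of a $K_4$-minor in $G-Y_j$ rooted at $N(Y_j)$.
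This proves (b).
\end{proof}

With $S=\emptyset$, the next lemma says that every non-empty graph in
\J\ has a reducible set. Theorem~\ref{thm:Main} then follows from
Lemma~\ref{lem:Reduce} by induction on the number of vertices. The
clique $S$ plays the role of the precoloured clique in \cite{WL}.

\begin{lemma}
\label{lem:Main}
Let $G\in\J$, and let $S\neq V(G)$ be a possibly empty clique in $G$
with $|S|\leq4$. Then some subset of $V(G)\setminus S$ is reducible in
$G$.
\end{lemma}

\begin{proof}
Choose a counterexample $(G,S)$ with as few vertices as possible and,
subject to this, with $S$ as large as possible. Let
$U:=V(G)\setminus S$. Every vertex in $U$ has degree at least $5$, so
$|V(G)|\geq6$.

Call a non-empty set $Y\subseteq U$ \emph{detachable} if
$|N(Y)|\leq4$, $Y\cup N(Y)\neq V(G)$, and $G-Y$ has a complete minor
rooted at $N(Y)$. Suppose that $Y$ is detachable. Let $G'$ be obtained
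from $G[Y\cup N(Y)]$ by making $N(Y)$ a clique. Then $G'$ is a minor of
$G$ with fewer vertices, so some subset of $Y$ is reducible in $G'$.
That subset is also reducible in $G$. Hence no set is detachable.

\step{Case 1. $|S|\leq2$:}
If some $v\in U$ is adjacent to every vertex of $S$, then
$(G,S\cup\{v\})$ is a counterexample with a larger clique. Otherwise
$S$ is an isolated vertex, or an edge whose ends have no common
neighbour. Delete the vertex or contract the edge. Neither $G[U]$ nor
the degree of any vertex in $U$ changes, so we obtain a smaller
counterexample. Thus we may assume that $|S|\geq3$.

\step{Case 2. $G$ is not $4$-connected:}
Since $S$ is a clique, there is a non-empty set $Y\subseteq U$ with
$|N(Y)|\leq3$ and $Y\cup N(Y)\neq V(G)$. Choose $Y$ to minimise
$k:=|N(Y)|$. Suppose that a set $T$ of fewer than $k$ vertices of $G-Y$
meets every path from $S$ to $N(Y)$ in $G-Y$. Let $Y'$ be a component
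of $G-T$ that meets $Y$. Then $Y'\subseteq U$ and $N(Y')\subseteq T$,
and $Y'\cup N(Y')$ misses the non-empty set $S\setminus T$. This
contradicts the choice of $Y$. So by Menger's theorem, $G-Y$ has $k$
disjoint paths from $S$ to $N(Y)$. They form a complete minor rooted at
$N(Y)$, so $Y$ is detachable, a contradiction. Thus we may assume that
$G$ is $4$-connected.

\smallskip
Let $G^*$ be the clique-sum of two copies of $G$ on $S$. Each vertex of
$S$ has degree at least $4$ in $G$ and has a neighbour in $U$. So $G^*$
has minimum degree at least $5$. By Lemma~\ref{lem:Sum}(b),
$G^*\in\J$, and by Theorem~\ref{thm:Mader}, $G^*$ has an $I$-minor or a
$W$-minor. Both $I$ and $W$ are $5$-connected. So by
Lemma~\ref{lem:Sum}(a), one of the following two cases occurs.

\step{Case 3. $G$ has an $I$-minor:}
By Lemma~\ref{lem:I}, $G$ is planar. A $4$-connected plane graph has no
$K_4$ subgraph, and each of its triangles bounds a face. So
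$S=\{x,y,s\}$ bounds a face, which we take to be the outer face. Let
$P:=G-s$. The edge $xy$ and all neighbours of $s$ lie on the outer face
of $P$. Hence $U$ is reducible, a contradiction.

\step{Case 4. $G$ has a $W$-minor:}
Apply Lemma~\ref{lem:W}. Every non-empty $Y_j$ meets $S$, as otherwise
it is detachable. No two of the sets $Y_j$ are adjacent, so at most one
is non-empty. If one is, relabel so that it is $Y_n$ and
$N(Y_n)=\{x_n,x_1,a_1,a_2\}$; then $S\subseteq Y_n\cup N(Y_n)$. If none
is, then by Lemma~\ref{lem:W}(a) we can relabel so that
$S\subseteq\{x_n,x_1,a_1\}$. In either case, the set
\[
Y:=\{a_3,x_2,\dots,x_{n-1}\}
\]
avoids $S$. Let $P$ be $G[Y\cup\{x_1,x_n\}]$, with the edge $x_1x_n$
added if it is absent. Then $P$ is a subgraph of a wheel with centre
$a_3$. Draw it with $x_1,\dots,x_n$ and the edge $x_1x_n$ on the outer
face. In $G$, the vertex $a_3$ has no neighbour outside $P$, and
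$x_2,\dots,x_{n-1}$ have no neighbours outside $P$ other than $a_1$ and
$a_2$. Hence $Y$ is reducible. This final contradiction proves the
lemma.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorem~\ref{thm:Classes} and Corollary~\ref{cor:H}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

To see that $J$ must be excluded, we apply to it the pasting
construction of Bar\'at, Joret and Wood \cite{BJW}.

\begin{lemma}
\label{lem:Lower}
Some graph obtained from copies of $J$ by clique-sums is not
$5$-choosable.
\end{lemma}

\begin{proof}
In $J=C_4*(K_2\cup K_1)$, let the cycle be $(r_1,r_2,r_3,r_4)$, let
$ab$ be the edge of $K_2$, and let $z$ be the remaining vertex. Then
$T:=\{z,r_1,r_2\}$ is a triangle. The vertices $a,b,r_3,r_4$ form a
clique, and each has exactly two neighbours in $T$.

Give each vertex of $T$ the list $\{1,\dots,5\}$. For each proper
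colouring $\phi$ of $T$ from these lists, take a copy $J_\phi$ of $J$,
and identify all these copies along $T$. Give each vertex $v$ of
$J_\phi-T$ the list $\phi(N(v)\cap T)\cup\{6,7,8\}$, which has size
$5$. If $T$ is coloured by $\phi$, then only the colours $6,7,8$ remain
for the four pairwise adjacent vertices of $J_\phi-T$. So there is no
proper colouring from these lists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Classes}]
The class \J\ is minor-closed by definition, and is closed under
clique-sums by Lemma~\ref{lem:Sum}(b). Its members are $5$-choosable by
Theorem~\ref{thm:Main}. Conversely, suppose that every graph in \M\ is
$5$-choosable. Then $K_6\notin\M$, and $J\notin\M$ by
Lemma~\ref{lem:Lower}. Since \M\ is minor-closed, $\M\subseteq\J$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:H}]
Label $J$ as in Lemma~\ref{lem:Lower}. Contracting $zr_1$ gives
$K_6^-$. So a proper subgraph $H$ of $K_6$ is a minor of both $K_6$ and
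$J$, and Theorem~\ref{thm:Main} applies to every $H$-minor-free graph.

Conversely, suppose that every $H$-minor-free graph is $5$-choosable.
Then $K_6$ has an $H$-minor, so $H$ is isomorphic to a subgraph of
$K_6$. The graph $J-a$ is the octahedron, which is planar, so $J$ has
no $K_6$-minor. By Lemma~\ref{lem:Sum}(a), neither does the graph in
Lemma~\ref{lem:Lower}. Hence $H\not\cong K_6$.
\end{proof}

\end{document}
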